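\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Div}{\operatorname{Div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of properness]{A short proof of the properness of the global-to-local map for groups with toric connected component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field with a divisorial set of places $V$, and let $D$ be a linear algebraic $K$-group whose connected component is a torus. A.~Rapinchuk and I.~Rapinchuk showed that the map $H^1(K,D) \to \prod_{v \in V} H^1(K_v,D)$ has finite fibers. We give a short proof, valid in all characteristics, that uses no adeles, no integral structure on $D$, and no form of Hilbert's Irreducibility Theorem. We also recover their theorem on higher cohomology for commutative $D$.
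\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of \cite{RR}. Let $K$ be a finitely generated field, and let $\mathfrak{X}$ be a normal separated integral scheme of finite type over $\Z$ with function field $K$. The prime divisors of $\mathfrak{X}$ define a set $V$ of discrete valuations of $K$, and such sets are called {\it divisorial}. A map of sets is {\it proper} if its fibers are finite. Over a number field, the global-to-local map in the Galois cohomology of any linear algebraic group is proper, by a theorem of Borel and Serre \cite{BS}. Over an arbitrary finitely generated field, A.~Rapinchuk and I.~Rapinchuk proved this for tori in \cite{RR-tori}, and then obtained the two statements below, which we number as in \cite{RR}.

\begin{thm}\label{T:1}
Let $K$ be a finitely generated field, $V$ a divisorial set of places of $K$, and $D$ a linear algebraic $K$-group such that $D^{\circ}$ is a torus. Let $E/K$ be a finite Galois extension, and choose a place $u$ of $E$ above each $v \in V$. Then the map
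$$
\lambda^i_{D,V,E/K} \colon H^i(E/K,D) \longrightarrow \prod_{v \in V} H^i(E_u/K_v,D)
$$
is proper in each of the following cases:

\vskip1mm

\noindent \ {\rm (i)} $D$ is commutative and $i \geq 1$;

\noindent {\rm (ii)} $D$ is arbitrary and $i = 1$.
\end{thm}

\begin{thm}\label{T:2}
Under the same assumptions on $K$, $V$, and $D$, the map
$$
\lambda_{D,V} \colon H^1(K,D) \longrightarrow \prod_{v \in V} H^1(K_v,D)
$$
is proper.
\end{thm}

In \cite{RR}, Theorem \ref{T:2} is deduced from Theorem \ref{T:1}(ii), whose proof is adelic. That proof needs a class number one statement for disconnected groups (Condition (T), see \cite[Theorem 3.4]{RR-tori}), a comparison of the cohomology of integral and of local points of $D$ \cite[Lemma 3.2]{RR}, and a finiteness result for noncommutative cohomology \cite[Lemma 3.4]{RR}. (The adelic method is also used in the recent work \cite{RRoy} on groups of multiplicative type.) The group of components is handled by a separate argument, which distinguishes three classes of fields and applies Hilbert's Irreducibility Theorem to two of them.

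We prove Theorem \ref{T:2} directly and dispense with all of these steps. There are two observations. First, every element of a finite Galois group over an infinite $K$ fixes a prime divisor, namely a suitable fiber over the ring of integers of a global field (\S\ref{S:Finite}). This settles the case of finite groups. Second, suppose that a cocycle with values in $D^{\circ}$ is locally trivial in $D$. Then it is locally equivalent {\it in} $D^{\circ}$ to $\sigma \mapsto r^{-1}\sigma(r)$, where $r$ belongs to a fixed finite set of global representatives of the components. Once the finitely many values of these cocycles are made units, the divisor of the given cocycle is a coboundary (\S\ref{S:Proofs}).

Several ideas are taken from earlier work. Passing to the connected component by twisting is a classical device, cf.\ \cite{BS}. The use of units, class groups, and Shapiro's Lemma to obtain finiteness comes from \cite{RR-tori}. The elements $r^{-1}\sigma(r)$ also occur there, as a step towards Condition (T) (see the proof of Lemma 3.6 of that paper). The divisor sequence (\ref{E:div}) is a standard tool for tori, cf.\ \cite{CTS}.

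\vskip2mm

\noindent {\bf Results used.} Besides basic commutative algebra and Galois cohomology \cite{Serre}, we need the following four classical facts. The proof in \cite{RR} also depends on the first three.

\begin{itemize}
\item[(a)] If $B$ is a domain of finite type over $\Z$, then $B^{\times}$ is finitely generated \cite{Samuel}.

\item[(b)] If, moreover, $B$ is normal, then its divisor class group $\Cl(B)$ is finitely generated (\cite{Roq}; see also \cite{Kahn}).

\item[(c)] An automorphism of finite order of a global field fixes infinitely many of its places. This follows from Chebotarev's theorem \cite[Ch.~VII, 2.4]{ANT}.

\item[(d)] If a morphism of finite type to an integral noetherian scheme has geometrically irreducible generic fiber, then its fibers over some nonempty open set are irreducible, and in particular nonempty \cite[9.7.7]{EGA}.
\end{itemize}

\vskip2mm

\noindent {\bf Notations and conventions.} Let $\Spec A$ be a nonempty affine open subset of $\mathfrak{X}$. Given a finite Galois extension $L/K$, we write $G$ for its Galois group and $B$ for the integral closure of $A$ in $L$. Thus $B$ is a $G$-stable normal domain of finite type over $\Z$. We let $W$ be the set of normalized valuations of $L$ given by the height one primes of $B$. The group $G$ permutes $W$. By going-down, each $w \in W$ lies above some $v \in V$, and its stabilizer $G_w$ is $\Ga(L_w/K_v)$. Inflation is injective on $H^1$, so two cocycles $G \to D(L)$ have the same image in $H^1(K_v,D)$ if and only if they have the same image in $H^1(G_w,D(L_w))$.

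\section{Theorem \ref{T:2} for finite groups}\label{S:Finite}

This section is devoted to the case $D^{\circ} = 1$.

\begin{prop}\label{P:finite}
If $\Omega$ is a finite \'etale $K$-group, then $\lambda_{\Omega,V}$ is proper.
\end{prop}

We will derive this from the following extension of (c).

\begin{lemma}\label{L:fix}
Suppose that $K$ is infinite, and let $L/K$ be a finite Galois extension. Then every $\sigma \in G$ fixes some $w \in W$.
\end{lemma}

\begin{proof}
As $K$ is infinite, $A$ contains a subring $\mathcal{O}_0$ that is either $\Z$ or a polynomial ring $\mathbb{F}_p[t]$. Let $\mathcal{O} \subset B$ be the integral closure of $\mathcal{O}_0$ in $L$. Its fraction field $F$ is algebraically closed in $L$, and is a global field because $L$ is finitely generated. The ring $\mathcal{O}$ is a $\sigma$-stable Dedekind domain whose maximal ideals account for almost all places of $F$.

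The generic fiber of $\Spec B \to \Spec \mathcal{O}$ is an integral $F$-scheme with function field $L$, so it is geometrically irreducible \cite[4.5.9]{EGA}. By (c) and (d), there is a maximal ideal $\mathfrak{p} = \sigma(\mathfrak{p})$ of $\mathcal{O}$ whose fiber is irreducible. The unique prime $\mathfrak{P}$ of $B$ minimal over $\mathfrak{p}B$ is then fixed by $\sigma$. Since $\mathfrak{p}\mathcal{O}_{\mathfrak{p}}$ is a nonzero principal ideal, $\mathfrak{P}$ has height one by Krull's Principal Ideal Theorem.
\end{proof}

\begin{remark}
The lemma implies the known fact that no nontrivial finite Galois extension of $K$ splits completely at all $v \in V$. This is \cite[Proposition 2.2]{RR}; Remark 2.4 of that paper points to an earlier argument of Raskind that uses zeta functions. For a related density theorem for divisors on varieties, see \cite{Hol}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{P:finite}]
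If $K$ is finite, a cocycle is determined by its value at the Frobenius automorphism, so $H^1(K,\Omega)$ is finite. Suppose that $K$ is infinite, and fix a cocycle $a$ on $\Gamma = \Ga(K^{\mathrm{sep}}/K)$ with values in $\Omega(K^{\mathrm{sep}})$. Choose an open normal subgroup $N \subset \Gamma$ that acts trivially on $\Omega(K^{\mathrm{sep}})$ and satisfies $a(N) = \{1\}$.

Let $b$ be a cocycle with the same local classes as $a$. Choose a finite Galois extension $L/K$ such that $a$, $b$, and the action on $\Omega(K^{\mathrm{sep}})$ all factor through $G$. By the lemma, the image in $G$ of any $\sigma \in N$ lies in some $G_w$. Since $a$ and $b$ are cohomologous on $G_w$, there is $\omega \in \Omega(L_w) = \Omega(L)$ with
$$
b(\sigma) = \omega^{-1} a(\sigma) \sigma(\omega) = 1.
$$
Thus $b(N) = \{1\}$, so $b$ comes from one of the finitely many maps $\Gamma/N \to \Omega(K^{\mathrm{sep}})$.
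\end{proof}

\section{Proofs of Theorems \ref{T:2} and \ref{T:1}}\label{S:Proofs}

Put $T = D^{\circ}$ and $\Omega = D/T$, and let $Y$ be the cocharacter lattice of $T$. Since $D$ is smooth, every sufficiently large finite Galois extension $L/K$ splits $T$ and admits a finite set $R \subset D(L)$ of representatives of the geometric components of $D$. Fix such $L$ and $R$. For every field $L' \supset L$, we have
$$
T(L') = Y \otimes L'^{\times} \quad \text{and} \quad D(L') = R \cdot T(L').
$$
In particular, each $w \in W$ induces a $G_w$-homomorphism $T(L_w) \to Y$, again denoted by $w$. It vanishes on the $G$-submodule
$$
U := Y \otimes B^{\times} \subset T(L),
$$
which is finitely generated by (a).

Any nonzero $b \in B$ becomes a unit when we replace $A$ by $A[1/N_{L/K}(b)]$. By shrinking $\Spec A$, we can therefore arrange that {\it $U$ contains any prescribed finite subset of $T(L)$}. By (b), we can also arrange that $\Cl(B) = 0$: invert a nonzero element in each of finitely many primes whose classes generate $\Cl(B)$. This condition survives further localization, and we assume it from now on. Tensoring $1 \to B^{\times} \to L^{\times} \to \Div(B) \to 0$ with $Y$, we obtain an exact sequence of $G$-modules
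\begin{equation}\label{E:div}
1 \to U \longrightarrow T(L) \xrightarrow{\ t \, \mapsto \, (w(t))_w \ } I \to 0, \qquad I := Y \otimes \Div(B) = \bigoplus_{w \in W} Y.
\end{equation}

We recall two facts about the cohomology of a finite group $\Delta$ in degrees $i \geq 1$ (see \cite[Ch.~IV, \S\S 4, 6]{ANT}). First, $H^i(\Delta,M)$ is finite if $M$ is finitely generated. Second, suppose that $\Delta$ permutes the summands of $M = \bigoplus_j M_j$ through an action on the indices, with stabilizers $\Delta_j$. Then, by Shapiro's Lemma, a class in $H^i(\Delta,M)$ is zero as soon as its image in $H^i(\Delta_j,M_j)$ is zero for one $j$ in each orbit.

The main step is the following.

\begin{prop}\label{P:key}
Only finitely many classes in $H^1(K,T)$ become trivial in $H^1(K_v,D)$ for all $v \in V$.
\end{prop}

\begin{proof}
Choose $A$ so that $U$ contains the finite set
$$
C = T(L) \cap \{\, r^{-1}\sigma(r) \mid r \in R, \ \sigma \in G \,\}.
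$$
By Hilbert's Theorem 90, a class as in the statement is represented by a cocycle $\xi \colon G \to T(L)$. Let $w \in W$. There is $d \in D(L_w)$ such that $\xi(\sigma) = d^{-1}\sigma(d)$ for all $\sigma \in G_w$. Writing $d = rt$ with $r \in R$ and $t \in T(L_w)$, we get
$$
\xi(\sigma) = t^{-1} \cdot r^{-1}\sigma(r) \cdot \sigma(t) \qquad (\sigma \in G_w).
$$
This equation shows that the middle factor lies in $T(L_w) \cap D(L) = T(L)$, hence in $C \subset U$. Applying $w$, we find that
$$
w(\xi(\sigma)) = \sigma(w(t)) - w(t) \qquad (\sigma \in G_w).
$$
So $\xi$ has zero image in $H^1(G_w,Y)$ for every $w \in W$, and therefore in $H^1(G,I)$ by Shapiro's Lemma. By (\ref{E:div}), its class comes from the finite group $H^1(G,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $\Phi$ be a fiber of $\lambda_{D,V}$. The map $\pi \colon H^1(K,D) \to H^1(K,\Omega)$ sends $\Phi$ into a fiber of $\lambda_{\Omega,V}$, so $\pi(\Phi)$ is finite by Proposition \ref{P:finite}. It remains to show that for each $x \in \Phi$, the set
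$$
\Phi_x = \{\, y \in \Phi \mid \pi(y) = \pi(x) \,\}
$$
is finite. Twist $D$, $T$, and $\Omega$ by a cocycle representing $x$, acting by conjugation. The connected component of the twisted group is again a torus, and the twisting bijections commute with $\pi$ and with localization \cite[Ch.~I, 5.3--5.5]{Serre}. So we may assume that $x$ is trivial. Then every element of $\Phi_x$ is locally trivial and comes from $H^1(K,T)$. Hence $\Phi_x$ is finite by Proposition \ref{P:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Inflation embeds each fiber of $\lambda^1_{D,V,E/K}$ into a fiber of $\lambda_{D,V}$, so (ii) follows from Theorem \ref{T:2}.

For (i), we must show that the homomorphism $\lambda^i_{D,V,E/K}$ has finite kernel. We do this by extending (\ref{E:div}) from $T$ to $D$. Take $L$ containing $E$, and put $H = \Ga(L/E)$ and $\Delta = \Ga(E/K)$. Let $n$ be the order of $\Omega$, and choose $A$ so that $r^n \in U$ for all $r \in R$. If $d = rt$ with $r \in R$ and $t \in T(L_w)$, then $w(d^n) = n\,w(t)$. Therefore
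$$
\nu_w \colon D(L_w) \to Y, \qquad \nu_w(d) = \tfrac{1}{n}\, w(d^n),
$$
is a well-defined homomorphism, and $\nu_w(rt) = w(t)$. Each $\sigma \in G$ induces an isomorphism $L_w \to L_{\sigma w}$, and the definition gives
\begin{equation}\label{E:equiv}
\nu_{\sigma w}(\sigma(d)) = \sigma(\nu_w(d)).
\end{equation}
So $\nu = (\nu_w)_w \colon D(L) \to I$ is a $G$-homomorphism. By (\ref{E:div}), it is surjective, and its kernel $\Lambda = R \cdot U$ is finitely generated. Taking $H$-invariants, we obtain an exact sequence
$$
1 \to \Lambda^H \longrightarrow D(E) \stackrel{\nu}{\longrightarrow} I^H \longrightarrow H^1(H,\Lambda).
$$
Thus $J = \nu(D(E))$ has finite index in $I^H$. The kernels of the two maps
$$
H^i(\Delta,D(E)) \longrightarrow H^i(\Delta,J) \longrightarrow H^i(\Delta,I^H)
$$
are quotients of the finite groups $H^i(\Delta,\Lambda^H)$ and $H^{i-1}(\Delta,I^H/J)$, respectively. Hence their composite $\nu_*$ has finite kernel.

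Finally, $I^H = \bigoplus_u I_u$, where $u$ runs through the places of $E$ lying below $W$ and $I_u = (\bigoplus_{w \vert u} Y)^H$. The group $\Delta$ permutes these summands, with stabilizers $\Delta_u = \Ga(E_u/K_v)$. By (\ref{E:equiv}), the formula $d \mapsto (\nu_w(d))_{w \vert u}$ defines a $\Delta_u$-homomorphism $D(E_u) \to I_u$, which extends the $u$-component of $\nu \colon D(E) \to I^H$. So if $x \in \ker \lambda^i_{D,V,E/K}$, then $\nu_*(x)$ has zero image in $H^i(\Delta_u,I_u)$ for the chosen place $u$ in each orbit. Shapiro's Lemma gives $\nu_*(x) = 0$. Thus $\ker \lambda^i_{D,V,E/K}$ is contained in the finite group $\ker \nu_*$.
\end{proof}

\end{document}
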